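\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\OO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calV}{\mathcal V}
\newcommand{\ang}[1]{\langle #1\rangle}
\def\cyc{{\operatorname{cyc}}}
\def\un{{\operatorname{un}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\defi}[1]{\textsf{#1}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
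\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Families of Jacobians with maximal Galois action on all integer fibers at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a one-parameter family of plane quartics $C_t$ over $\QQ$ such that the Galois action on the torsion points of the Jacobians of \emph{all} the curves $C_t$ with $t\in\ZZ$, taken together, is as large as the Weil pairing allows. No parameter, no tuple of parameters and no prime is exceptional. We then show that families with this property exist in every genus $g\geq 3$ over every number field, and that they can be chosen to contain the general trigonal curve. The fibers are separated by inertia elements of order divisible by $4$, together with a theorem of Cohn on the equation $x^4-Dy^2=1$.
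\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, with absolute Galois group $G_K$ and maximal cyclotomic extension $K^\cyc$. The torsion points of a principally polarized abelian variety $A/K$ of dimension $g$ give a representation
\[
\rho_A\colon G_K\to\GSp_{2g}(\Zhat)
\]
whose multiplier is the cyclotomic character. We call $A$ \defi{maximal} if $\rho_A(G_{K^\cyc})=\Sp_{2g}(\Zhat)$. For $K=\QQ$, this means that $\rho_A$ is surjective. We call a collection $(A_t)_{t\in T}$ of such varieties \defi{jointly maximal} if
\[
(\rho_{A_t})_{t\in T}\colon G_{K^\cyc}\to{\prod}_{t\in T}\Sp_{2g}(\Zhat)
\]
is surjective. Equivalently, each $A_t$ is maximal and the torsion fields of the $A_t$ are linearly disjoint over $K^\cyc$.

Zywina \cite{Zyw} gave the first explicit maximal abelian variety over $\QQ$, the Jacobian of a particular plane quartic. Existence in each dimension $g\geq 3$ is a theorem of Zureick-Brown and Zywina, cf.~\cite[\S1]{Zyw}. Landesman, Swaminathan, Tao and Xu \cite{LSTX19} showed that, in a family with big monodromy over a rational base, the image is as large as possible for a set of fibers of density $1$. Explicit hyperelliptic analogues of Zywina's example are given in \cite{LSTX20} and by Anni and Dokchitser \cite{AD}.

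For products, there are density results of Jones \cite{Jones} for elliptic curves, and explicit examples of Daniels, Hatley and Ricci \cite{DHR} for elliptic curves and of Garnek \cite{Garnek} for hyperelliptic Jacobians. (In these settings the largest possible image is a proper subgroup.) Garnek's criterion asks that each curve have a prime that divides its discriminant exactly once and does not divide the other discriminants. He uses it to select an infinite subsequence from a pencil. Thus these results either allow an exceptional set of parameters or choose the members one at a time.

In this paper we strengthen Zywina's theorem from one curve to all the integer fibers of an algebraic family simultaneously.

\subsection{The example}
For $t\in\QQ$, set $\tau=2310(3t+1)^2$ and let $C_t\subseteq\PP^2_\QQ$ be the quartic
\begin{equation}\label{E:main}
(\tau^4+\tau^2-1)(5y^3z+30yz^3)+(\tau^4-1)(77x^4+11x^3y+7xz^3)=0.
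\end{equation}

\begin{thm}\label{T:quartic}
For every $t\in\QQ$, the curve $C_t$ is smooth and its Jacobian $J_t$ satisfies $\rho_{J_t}(G_\QQ)=\GSp_6(\Zhat)$. The collection $(J_t)_{t\in\ZZ}$ is jointly maximal; that is, the image of $G_\QQ$ under $(\rho_{J_t})_{t\in\ZZ}$ is
\[
\Big\{(\gamma_t)\in{\prod}_{t\in\ZZ}\GSp_6(\Zhat) : \text{all the $\gamma_t$ have the same multiplier}\Big\}.
\]
\end{thm}

For example, $\QQ(J_t[n])\cap\QQ(J_{t'}[n])=\QQ(\mu_n)$ for all integers $t\neq t'$ and all $n\geq 1$. The integer fibers of \eqref{E:main} therefore satisfy the analogues of Serre's uniformity question and of the Frey--Mazur conjecture with no exceptional primes. The proof needs no machine computation.

\subsection{Arbitrary genus}
The same phenomenon occurs in every genus $g\geq 3$, over every number field, and in families with many moduli.

\begin{thm}\label{T:general}
Let $K$ be a number field, let $g\geq 3$ and set $d=2g+9$. There is a family of curves $C_t$ over the affine space $\mathbb A^d_K$ with the following properties.
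\begin{enumerate}
\item For every $t\in K^d$, the curve $C_t$ is smooth of genus $g$ and its Jacobian $J_t$ is maximal.
\item The collection $(J_t)_{t\in\ZZ^d}$ is jointly maximal.
\item The family dominates the trigonal locus in the moduli space $\mathcal M_g$. In particular, it dominates $\mathcal M_g$ when $g$ is $3$ or $4$.
\end{enumerate}
\end{thm}

Restricting to a coordinate axis gives a one-parameter family satisfying (i) and (ii). The range of $g$ is best possible, since no abelian variety over $\QQ$ of dimension $1$ or $2$ is maximal \cite[Proposition~2.5]{Zyw}.

\begin{remark}
We do not know whether the integer fibers can be replaced by all the rational fibers in the joint statements. Already for the $2$-torsion of a one-parameter family, this would mean determining the rational points of a surface, and our Diophantine input concerns only integers. Also, the proof of Theorem~\ref{T:general} involves general choices, and we do not give closed formulas when $g\geq 4$.
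\end{remark}

\subsection{Overview}
In \S\ref{S:background}, we reduce joint maximality to two statements for each prime $\ell$: each image modulo $\ell$ contains $\Sp_{2g}(\FF_\ell)$, and no two of the modules $J_t[\ell]$ are isomorphic up to a quadratic twist.

The second statement is the main point. Our families depend on an auxiliary parameter $s$. The monodromy around $s=0$ has eigenvalues of order $4$, and no other fiber can imitate it. Consequently $J_t[\ell]$, even up to twist, remembers the primes that divide the numerator of $s$ to an odd power. This includes the prime $\ell$ itself, which is treated in \S\ref{S:ell}. We take this numerator to be $\tau^4-1$, and by Cohn's theorem its class modulo squares determines a positive even integer $\tau$.

For the first statement we follow the strategy of Hall \cite{Hall} used in \cite{Zyw}: we find a transvection and prove irreducibility and primitivity. We obtain all three from finitely many places, at which all the rational fibers are close to one another. The quartics are treated in \S\S\ref{S:bad}--\ref{S:proof1} and the general case in \S\S\ref{S:irreducible}--\ref{S:proof2}.

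\begin{remark}
Several ideas are borrowed. Forcing irreducibility with tame inertia at non-semistable primes is the method of Anni and Dokchitser \cite{AD}. Konstantinou \cite{Kon} has constructed curves of every genus over $2$-adic and $3$-adic fields with wildly ramified irreducible Tate modules, by inducing from unramified extensions and smoothing; \S\ref{S:irreducible} is a toric variant of this inside a linear system of trigonal curves. Telling fibers apart by their ramification is classical, see \cite{Beckmann,DZ}. The device used in \S\ref{S:proof2} to avoid a subvariety of codimension $2$ adapts the shears of Gromov and Winkelmann, cf.~\cite{Win}.
\end{remark}

\section{Background and a maximality criterion}\label{S:background}

Let $\rho_{A,\ell}\colon G_K\to\GSp_{2g}(\FF_\ell)$ describe the action on $A[\ell]$. For a finite place $v$ of $K$, let $I_v\subseteq G_K$ be an inertia group. A curve is \defi{nodal} if its singularities, if any, are ordinary double points.

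\subsection{Reduction modulo $\ell$}

\begin{prop}\label{P:criterion}
Let $(A_t)_{t\in T}$ be principally polarized abelian varieties over $K$ of dimension $g\geq 3$. They are jointly maximal if the following hold for every prime $\ell$.
\begin{enumerate}
\item We have $\rho_{A_t,\ell}(G_K)\supseteq\Sp_{2g}(\FF_\ell)$ for all $t\in T$.
\item For $t\neq t'$, there is no character $\varepsilon\colon G_K\to\{\pm1\}$ with $A_t[\ell]\cong A_{t'}[\ell]\otimes\varepsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $H=G_{K^\cyc}$ and let $\bar\rho_{t,\ell}\colon G_K\to\PGSp_{2g}(\FF_\ell)$ be the projective representation. The group $\Sp_{2g}(\FF_\ell)$ is perfect and $G_K/H$ is abelian, so $\bar\rho_{t,\ell}(H)$ is the non-abelian simple group $\PSp_{2g}(\FF_\ell)$.

We claim that the maps $\bar\rho_{t,\ell}|_H$ have distinct kernels. For different primes, the images have different orders. Suppose that $\bar\rho_{t,\ell}|_H$ and $\bar\rho_{t',\ell}|_H$ have the same kernel. The automorphism group of $\PSp_{2g}(\FF_\ell)$ is $\PGSp_{2g}(\FF_\ell)$, so after a change of basis the two maps are equal. For $\sigma\in G_K$, the element $\bar\rho_{t,\ell}(\sigma)^{-1}\bar\rho_{t',\ell}(\sigma)$ then centralizes $\PSp_{2g}(\FF_\ell)$ and is thus trivial. So $\rho_{A_t,\ell}=\varepsilon\rho_{A_{t'},\ell}$ for a character $\varepsilon$, and comparing multipliers gives $\varepsilon^2=1$. Hence $t=t'$.

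By the claim and Goursat's lemma, $H$ surjects onto the product of any finitely many of these simple quotients. No proper closed subgroup of $\Sp_{2g}(\ZZ_\ell)$ surjects onto $\Sp_{2g}(\FF_\ell)$ \cite[Theorem~1]{LSTX17}, and by perfectness none surjects onto $\PSp_{2g}(\FF_\ell)$. The kernel of $\Sp_{2g}(\ZZ_\ell)\to\PSp_{2g}(\FF_\ell)$ therefore lies in the Frattini subgroup, and the same then holds for finite products of such maps. So $H$ surjects onto every finite subproduct of $\prod_{t,\ell}\Sp_{2g}(\ZZ_\ell)$, and we conclude by compactness.
\end{proof}

\subsection{Transvections}
We use the following form of Hall's criterion.

\begin{prop}\label{P:Hall}
Let $V$ be a symplectic space over $\FF_\ell$ with $\ell$ odd. Let $G\subseteq\GSp(V)$ be an irreducible subgroup containing a transvection. Then either $G\supseteq\Sp(V)$, or $V$ is an orthogonal direct sum of $r\geq2$ subspaces that $G$ permutes transitively.
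\end{prop}
\begin{proof}
Consider the lines $(\sigma-1)V$, with $\sigma\in G$ a transvection; they span $V$ by irreducibility. Join two of these lines if they are not orthogonal. The spans of the connected components of this graph are pairwise orthogonal and have sum $V$, so the sum is direct. The group $G$ permutes them, transitively by irreducibility.

Suppose that there is just one component, and let $R$ be the group generated by the transvections in $G$. A non-zero $R$-stable subspace is not orthogonal to all the lines, so it contains one of them and then all of them. Thus $R$ is irreducible. An irreducible subgroup of $\Sp(V)$ generated by transvections is all of $\Sp(V)$ when $\ell$ is odd \cite{McL}.
\end{proof}

\subsection{Nodal reduction}
Let $C/K$ be a curve with Jacobian $J$ that has a regular proper model at $v$ with nodal special fiber. We say that $C$ has a \defi{loop} at $v$ if this fiber is geometrically irreducible with exactly one node. We say that $C$ has a \defi{rotating theta graph} at $v$ if the fiber consists of two smooth geometrically irreducible curves that meet in three points, and Frobenius permutes these points cyclically.

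\begin{lemma}\label{L:nodal}
Let $\ell$ be a prime with $v\nmid\ell$.
\begin{enumerate}
\item If $C$ has a loop at $v$, then $\rho_{J,\ell}(I_v)$ contains a transvection.
\item If $C$ has a rotating theta graph at $v$ and $\ell\neq3$, then $\rho_{J,\ell}(I_v)$ is generated by an element $1+\nu$ with $\nu^2=0$ and $\nu$ of rank $2$. If moreover $\ell\geq5$, then $J[\ell]$ is not an orthogonal direct sum of planes permuted by $G_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the first homology group of the dual graph. By the Picard--Lefschetz formula \cite[IX~\S12, XV~3.4]{SGA7}, the group $\rho_{J,\ell}(I_v)$ is generated by $1+\nu$ with $\nu=\sum_i\ang{\,\cdot\,,\delta_i}\delta_i$. The vanishing cycles $\delta_i$ are the classes of the edges in the toric part $\Hom(\Lambda,\mu_\ell)\subseteq J[\ell]$, which is isotropic. This gives (i). In case (ii), $\delta_1$ and $\delta_2$ are a basis of the toric part and $\delta_3=-\delta_1-\delta_2$. So $\nu$ is given by the matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and its image is the toric part.

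Suppose that $\ell\geq5$ and that $G_K$ permutes the planes of an orthogonal decomposition. If $\sigma=1+\nu$ moved a plane $W$, then $W$, $\sigma W$ and $\sigma^2W$ would be independent, which contradicts $(\sigma-1)^2=0$. So $\nu$ preserves each plane, and
\[
\nu=c_1\ang{\,\cdot\,,e_1}e_1+c_2\ang{\,\cdot\,,e_2}e_2
\]
with $c_i\neq0$ and with $e_1,e_2$ non-zero vectors in two different planes. Let $q$ be the size of the residue field and let $\phi$ be a Frobenius element. It has multiplier $q$ and satisfies $\phi\nu\phi^{-1}=q\nu$. Hence $\phi^2$ preserves both planes, and $\phi^2e_i=\lambda_ie_i$ with $\lambda_i^2=q^4$. However, the eigenvalues of $\phi$ on the toric part are $q\omega$ and $q\omega^2$ with $\omega$ of order $3$. This is a contradiction.
\end{proof}

\subsection{Cohn's theorem}
Let $D>1$ be squarefree and let $a+b\sqrt D$ be the fundamental solution of $X^2-DY^2=1$. Cohn \cite{Cohn} proved that any solution of $x^4-Dy^2=1$ in positive integers satisfies $x^2=a$ or $x^2=2a^2-1$.

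\begin{lemma}\label{L:Cohn}
If $\tau$ and $\tau'$ are distinct positive even integers, then $(\tau^4-1)(\tau'^4-1)$ is not a square.
\end{lemma}
\begin{proof}
Otherwise the two factors have the same squarefree part $D>1$. Since $2a^2-1$ is odd, Cohn's theorem gives $\tau^2=a=\tau'^2$.
\end{proof}

\section{Inertia at $\ell$}\label{S:ell}

Let $A/K$ be an abelian variety of dimension $g$ and let $v$ be a place of residue characteristic $p>2g+1$. The group $I_v$ acts tamely on the Tate modules $T_\ell A$ with $\ell\neq p$. Let $P_{A,v}(T)$ be the characteristic polynomial of a topological generator of tame inertia. It is a product of cyclotomic polynomials and depends on neither $\ell$ nor the generator \cite[IX~4.3]{SGA7}. We need to recover it modulo $\ell$ from $A[\ell]$, even when $\ell=p$.

\begin{prop}\label{P:compare}
Let $A$ and $A'$ be abelian varieties over $K$ of dimension $g$. Suppose that $A[\ell]\cong A'[\ell]\otimes\varepsilon$, where $\ell$ is odd and $\varepsilon^2=1$. Let $v$ have residue characteristic $p>2g+1$. If $p=\ell$, assume that $v$ is unramified over $\QQ$ and that the roots of $P_{A,v}P_{A',v}$ are $e$-th roots of unity for some even integer $e$ with $0<e<\ell-1$. Then
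\[
P_{A,v}(T)\equiv P_{A',v}(\pm T)\pmod\ell
\]
for one of the two signs.
\end{prop}
\begin{proof}
After replacing $A'$ by its quadratic twist, we may assume that $\varepsilon=1$. The case $p\neq\ell$ is then clear, so suppose that $p=\ell$. Let $F$ be the completion of $K_v^\un$, let $F'/F$ be the tame extension of degree $e$, and let $\sigma$ generate $\Gal(F'/F)$. Both varieties are semistable over $F'$.

Call a finite $\FF_\ell[G_F]$-module $W$ \emph{flat} if its restriction to $G_{F'}$ has a finite flat model over $\OO_{F'}$. Since $e<\ell-1$, Raynaud's theorem \cite[3.3.3 and 3.3.6]{Ray} says that such a model is unique and is an exact functor of $W$; subquotients of flat modules are flat. Thus $\sigma$ acts semilinearly on the model. It is trivial on the residue field $\overline\FF_\ell$, so it acts linearly on the Dieudonn\'e module of the special fiber. Let $Q_W(T)\in\overline\FF_\ell[T]$ be the characteristic polynomial of this action. It is multiplicative in exact sequences.

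By semistability, $A[\ell]$ has a $G_F$-stable filtration with flat graded pieces $\Hom(\Lambda,\mu_\ell)$, $B[\ell]$ and $\Lambda'/\ell\Lambda'$. Here $\Lambda$ and $\Lambda'$ are the character groups of the toric parts of $A$ and its dual, and $B/\OO_{F'}$ is the abelian part of the Raynaud extension \cite[IX~\S\S5, 7, 11]{SGA7}. The corresponding polynomials $Q_W$ are the reductions of the characteristic polynomials of $\sigma$ on $\Lambda$, on the special fiber of $B$, and on $\Lambda'$. (These are products of cyclotomic polynomials, so passing to duals does not change them.) The same filtration on a Tate module at a prime other than $\ell$ shows that the product of these three integral polynomials is $P_{A,v}$.

Therefore $P_{A,v}$ modulo $\ell$ is the product of the $Q_W$ over the composition factors $W$ of the $G_F$-module $A[\ell]$. The same holds for $A'$.
\end{proof}

\section{Inertia at bad primes}\label{S:bad}

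For $s\in\QQ^\times$, let $C(s)$ be the plane quartic with affine equation
\begin{equation}\label{E:s}
f_s:=5y^3+30y+s(77x^4+11x^3y+7x)=0.
\end{equation}
Throughout this section we assume that
\begin{equation}\label{E:close}
v_p(s-1)\geq2\qquad\text{for }p\in\{2,5,7,11\}.
\end{equation}
We write $J$ for the Jacobian of $C(s)$, $\sigma_p$ for a topological generator of tame inertia at $p$, and $\Phi_n$ for the $n$-th cyclotomic polynomial.

We will use the following fact repeatedly. Let $\varpi^n=p$ with $p\nmid n$. Suppose that a scalar multiple of $f_s(\varpi^ax,\varpi^by)$ is integral and reduces to the equation of a smooth plane quartic $\overline C$. Then $C(s)$ is smooth and has good reduction over $\QQ_p(\varpi)$. For $\ell\neq p$, the element $\sigma_p$ acts on $T_\ell J$ through the automorphism $(x,y)\mapsto(\zeta^ax,\zeta^by)$ of $\overline C$, where $\zeta$ is a primitive $n$-th root of unity \cite[\S2]{ST}. Recall also that the automorphism group of $\overline C$ acts faithfully on the Tate module.

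\subsection{The primes $2$, $5$, $7$ and $11$}

\begin{lemma}\label{L:small}
The curve $C(s)$ is smooth. It has a loop at $2$ and a rotating theta graph at $7$. For $p=5$ and $p=11$, inertia acts tamely on $T_\ell J$ for $\ell\neq p$. The element $\sigma_5$ acts with order $7$ and characteristic polynomial $\Phi_7$, and $\sigma_{11}$ acts with order $9$ and characteristic polynomial $\Phi_9$.
\end{lemma}
\begin{proof}
For $p=5$, take $(n,a,b)=(7,1,-2)$. The reduction is $y^3+x^3y+2x=0$, a smooth Klein quartic. For $p=11$, take $(n,a,b)=(9,-3,-1)$. The reduction is the smooth quartic $5y^3+7x^4+7x=0$. The automorphisms have orders $7$ and $9$. Since $\Phi_7$ and $\Phi_9$ have degree $6$, they are the characteristic polynomials.

For $p=7$, write
\[
f_s=y(5y^2+30+11sx^3)+7sx(11x^3+1).
\]
The reduction is the union of the line $y=0$ and the smooth cubic $5y^2+4x^3+2=0$. They meet where $x^3=3$, and $3$ is not a cube in $\FF_7$. The model is regular because $x(11x^3+1)$ does not vanish at these three points.

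For $p=2$, the reduction is $y^3z+x^4+x^3y+xz^3=0$. It is smooth where $xyz=0$. At any other singular point, the equations $f_s=x\,\partial_xf_s=y\,\partial_yf_s=0$ give $y^3=x^4=x^3y=x$, and hence $x=y=1$. With $x=1+u$ and $y=1+w$, the quadratic part is $u^2+uw+w^2$, so this point is a node. A quartic with a single node is geometrically irreducible. The model is regular because $f_s(1,1)=35+95s\equiv2\pmod4$.
\end{proof}

\subsection{The primes $p\geq13$}

\begin{lemma}\label{L:singular}
Over an algebraically closed field of characteristic $p\geq5$, a plane quartic
\[
f=ay^3+bx+cx^3y+dx^4+ey=0
\]
with $abcde\neq0$ is integral. It is smooth apart from at most two nodes or a single ordinary cusp.
\end{lemma}
\begin{proof}
The polynomials $ay^3+ey$ and $dx^4+bx$ are separable, so there are no singular points on the affine coordinate axes. On the line at infinity, the $y$-derivative is $cx^3$, and at $(0:1:0)$ the $z$-derivative is $a$. So the singular subscheme $\Sigma$ lies in the torus.

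Let $A,B,C,D,E$ be the five terms of $f$ in the order written. On $\Sigma$, we have
\[
A+B+C+D+E=B+3C+4D=3A+C+E=0.
\]
With $w=D/C$, this gives
\[
A/C=-3(1+w)/2,\qquad B/C=-(3+4w),\qquad E/C=(7+9w)/2.
\]
The identity $de\,BC=bc\,DE$ becomes $bc\,w(7+9w)+2de(3+4w)=0$. So the algebra generated by $w$ on $\Sigma$ has dimension at most $2$. It contains all ratios of the five terms, hence $x/y$, $y^2$, $x^3$ and their inverses, and hence $x$ and $y$. Thus $\Sigma$ has length at most $2$, which gives the list of singularities. Finally, if $f$ factored, then the two factors would meet in at least $3$ points counted with multiplicity, and this is incompatible with the list.
\end{proof}

\begin{prop}\label{P:large}
Let $p\geq13$ be a prime, and set $k=v_p(s)$ and $P=P_{J,p}$.
\begin{enumerate}
\item If $k>0$ is odd, then $P=(T+1)^2(T^2+1)^2$. On $J[2]$, the element $\sigma_p$ has order $4$ and its fixed space has dimension at most $3$.
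\item If $k>0$ is even, then $\sigma_p^2=1$ on $T_\ell J$ for all $\ell\neq p$.
\item If $k<0$, then $\sigma_p^7=1$ on $T_\ell J$ for all $\ell\neq p$.
\item If $k=0$, then $\dim J[\ell]^{I_p}\geq4$ for all $\ell\neq p$, and $(T-1)^4$ divides $P$.
\end{enumerate}
\end{prop}
\begin{proof}
For $k>0$, take $(n,a,b)=(4,-k,0)$. The reduction $\overline C$ is the smooth quartic $5y^3+30y+ux^4=0$ for some $u\neq0$. This proves (ii).

Suppose that $k>0$ is odd, so that $\sigma_p$ acts through an automorphism $\sigma\colon x\mapsto\sqrt{-1}\,x$. The quotients of $\overline C$ by $\sigma$ and by $\sigma^2$ have genus $0$ and $1$, which gives $P$. The kernel of $1-\sigma$ on the Jacobian $\overline J$ of $\overline C$ has order $P(1)=16$. It contains the class of $(0:0:1)-(0:1:0)$. Four times this divisor is the divisor of $y$, and $\overline C$ is not hyperelliptic, so the class has order $4$. Hence $\sigma$ fixes at most $8$ points of $\overline J[2]$. If $\sigma^2$ were trivial on $\overline J[2]$, then $(1+\sigma^2)/2$ would be an idempotent endomorphism of $\overline J$, other than $0$ and $1$, fixed by the Rosati involution. This is impossible because the theta divisor is irreducible. So (i) holds.

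For $k<0$, take $(n,a,b)=(7,-k,2k)$. The reduction is a Klein quartic $uy^3+11x^3y+7x=0$ with $u\neq 0$. This proves (iii).

For $k=0$, Lemma~\ref{L:singular} applies to the reduction of \eqref{E:s}. So $\Pic^0$ of this model is a smooth separated group scheme over $\ZZ_p$, and the $\ell$-torsion of its special fiber has dimension at least $4$ \cite[\S\S9.2--9.3]{BLR}. By Hensel's lemma, these points lift to distinct $\ell$-torsion points of $J(\QQ_p^\un)$. In particular, $(T-1)^4$ divides $P$ modulo every prime $\ell\neq p$, and hence in $\ZZ[T]$.
\end{proof}

\section{Proof of Theorem~\ref{T:quartic}}\label{S:proof1}

Take $t\in\QQ$. For $p\in\{2,5,7,11\}$, either $\tau=0$ or $v_p(\tau)$ is odd. We have $C_t=C(s)$ with
\[
s=\frac{\tau^4-1}{\tau^4+\tau^2-1},\qquad \frac1s-1=\frac{\tau^2}{\tau^4-1}.
\]
The last expression has valuation $2|v_p(\tau)|\geq2$. So \eqref{E:close} holds and $C_t$ is smooth.

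\subsection{One fiber}
Set $G=\rho_{J_t,\ell}(G_\QQ)$ and $V=J_t[\ell]$. We show that $G\supseteq\Sp_6(\FF_\ell)$, using Lemmas~\ref{L:nodal} and~\ref{L:small}.

First let $\ell$ be odd. The loop at $2$ gives a transvection. If $\ell\notin\{5,7\}$, then $\sigma_5$ has six distinct eigenvalues on $V\otimes\overline\FF_\ell$. A Frobenius element at $5$ permutes the eigenlines transitively, because $5$ generates $(\ZZ/7\ZZ)^\times$. So $V$ is irreducible. For $\ell\in\{5,7\}$, the same argument works with $\sigma_{11}$, because $11$ generates $(\ZZ/9\ZZ)^\times$.

By Proposition~\ref{P:Hall}, it remains to exclude an orthogonal decomposition of $V$ into three planes permuted by $G$. For $\ell\notin\{3,7\}$, the theta graph at $7$ does this. For $\ell\in\{3,7\}$, note that $\sigma_5$ would preserve each plane since $\sigma_5^7=1$. This is impossible for $\ell=3$, as $\Phi_7$ is irreducible modulo $3$. For $\ell=7$, each plane would contain a non-zero fixed vector of $\sigma_5$. However, $T_7J_t$ is free of rank $1$ over $\ZZ_7[\sigma_5]\cong\ZZ_7[\zeta_7]$, so the fixed space of $\sigma_5$ in $V$ is a line.

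Now let $\ell=2$. The group $G$ contains elements of orders $7$ and $9$, and an involution $1+\nu$ with $\nu$ of rank $2$. By \cite[p.~46]{Atlas}, the maximal subgroups of $\Sp_6(\FF_2)$ of order divisible by $7$ are, up to conjugacy,
\[
\mathfrak S_8,\qquad U_3(3){:}2,\qquad 2^6{:}L_3(2),\qquad \Sp_2(\FF_8){:}3.
\]
The first three have no element of order $9$. In the last, every involution $1+\nu$ is $\FF_8$-linear, so the rank of $\nu$ is divisible by $3$. Therefore $G=\Sp_6(\FF_2)$.

Proposition~\ref{P:criterion}, applied to a single variety, now shows that $J_t$ is maximal.

\subsection{Two fibers}
Let $t\neq t'$ be integers, with corresponding values $\tau,\tau'$ and $s,s'$. Suppose that $J_t[\ell]\cong J_{t'}[\ell]\otimes\varepsilon$ with $\varepsilon^2=1$.

The integers $\tau$ and $\tau'$ are distinct positive multiples of $2310$. By Lemma~\ref{L:Cohn}, the squarefree part $m$ of $(\tau^4-1)(\tau'^4-1)$ is greater than $1$. It is prime to $2310$ and congruent to $1$ modulo $24$. Choose a prime $p\mid m$, different from $\ell$ if possible. Then $p\geq13$. If $p=\ell$, then $\ell=m\equiv1\pmod{24}$ and so $\ell\geq73$.

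The integers $\tau^4-1$ and $\tau^4+\tau^2-1$ are coprime, and likewise for $\tau'$. So after possibly swapping $t$ and $t'$, the parameter $s$ is in case (i) of Proposition~\ref{P:large} and $s'$ is in one of the cases (ii), (iii), (iv).

For $\ell=2$ the twist is trivial. The action of $\sigma_p$ on the $2$-torsion in case (i) differs from its action in each of the other cases, a contradiction.

For odd $\ell$, we apply Proposition~\ref{P:compare}, with $e=28$ in case (iii) and $e=12$ otherwise. It shows that $(T^2+1)^2$ divides $P_{J_{t'},p}$ modulo $\ell$. This is false in cases (ii) and (iii), where no root has order $4$. It is false in case (iv), where four of the six roots equal $1$.

So condition (ii) of Proposition~\ref{P:criterion} holds, and the theorem follows.\qed

\section{Irreducibility}\label{S:irreducible}

We now turn to Theorem~\ref{T:general}.

\subsection{Trigonal curves}\label{SS:trigonal}
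For $g\geq0$, write $g=2m$ or $g=2m+1$. Let $\calV_g$ be the space of polynomials $\sum_{j=0}^3A_j(x)y^j$ with
\[
\deg A_j\leq m+1\quad(g\text{ even}),\qquad \deg A_j\leq m+3-j\quad(g\text{ odd}).
\]
It has dimension $2g+8$. It is the space of sections of a line bundle on a toric surface $Y$, where $Y$ is $\PP^1\times\PP^1$ for even $g$ and the blow-up of $\PP^2$ at $(0:1:0)$ for odd $g$. A non-zero $f\in\calV_g$ defines a curve $C_f\subseteq Y$ of arithmetic genus $g$ that has degree $3$ on the fibers of $x\colon Y\to\PP^1$. These two invariants determine its divisor class.

Fix $g\geq3$ and set $\calV=\calV_g$. The line bundle is then very ample. Let $U\subseteq\calV$ be the open set where $C_f$ is smooth, and let $J_f$ be the Jacobian. These curves are not hyperelliptic, and by Maroni's theory they include the general trigonal curve of genus $g$.

Cr\'etois and Lang \cite[Theorem~2]{CL} prove that an ample complete linear system on a smooth complete toric surface has monodromy group $\Sp_{2g}(\ZZ)$, provided that its general member is not hyperelliptic and the adjoint bundle has no root of even order. This applies to $U$, since the adjoint bundle has degree $1$ on the fibers of $x$. The complement of $U$ is an irreducible hypersurface, whose general point defines an irreducible curve with one node \cite[\S2]{CL}.

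\medskip
For the rest of this section, fix $k\in\{g-1,g\}$. Set $p=3$ if $k$ is even and $p=2$ if $k$ is odd. Let $F$ be a finite extension of $\QQ_p$, with uniformizer $\pi$ and residue field $\FF_q$. Our goal is the following.

\begin{prop}\label{P:wild}
There are a non-empty open set $\Omega\subseteq U(F)$, a lattice $\Lambda$ of rank $k$ on which $G_F$ acts through a finite quotient, and an abelian variety $B/F$ of dimension $g-k$ with potentially good reduction, with the following property. For all $f\in\Omega$ and all primes $\ell\geq5$, the composition factors of the $G_F$-module $J_f[\ell]$ are $\Lambda/\ell\Lambda$, $\Hom(\Lambda,\mu_\ell)$ and, when $k=g-1$, $B[\ell]$.
\end{prop}

\subsection{A nodal curve}

\begin{lemma}\label{L:wild}
There is an $f_*\in\calV(F)$ defining a nodal curve with the following properties. The first homology group $\Lambda$ of its dual graph has rank $k$, and $\Lambda/\ell\Lambda$ is an irreducible $G_F$-module for all $\ell\geq5$. The Jacobian $B$ of its normalization is either zero or an elliptic curve on whose Tate modules inertia acts through a finite non-abelian group.
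\end{lemma}

\begin{proof}[Proof for even $k$]
Here $k=2m$ and $p=3$. In the unramified extension of $F$ of degree $m$, choose a unit $\theta$ whose residue generates $\FF_{q^m}^\times$. Let $h(x)$ be its minimal polynomial, with roots $\theta_1,\dots,\theta_m$. For $i\neq j$ we have $\theta_i\not\equiv\pm\theta_j$, because $2(q^a-1)<q^m-1$ for $0<a<m$. Here and below, congruences are modulo the maximal ideal. Set $\gamma(x)=x$ if $g$ is even and $\gamma(x)=x+\pi^2x^2$ if $g$ is odd, and take
\[
f_*=h(x)\,\big(y^3+\pi y+\pi\gamma(x)\big).
\]

For even $g$, the second factor defines a smooth rational curve. For odd $g$, completing the square turns it into the elliptic curve $B\colon -\pi^3w^2=y^3+\pi y-1/(4\pi)$. The cubic on the right is irreducible over $F^\un$, and its discriminant $-4\pi^3-27/(16\pi^2)$ has valuation $1$ or $3$. So inertia acts on $B[2]$ through $\mathfrak S_3$. In particular, $B$ has potentially good reduction.

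The line $x=\theta_i$ meets this component at the three roots of $y^3+\pi y+\pi\gamma(\theta_i)$. Thus $\Lambda=\bigoplus_i\Lambda_i$, where $\Lambda_i$ is the group of divisors of degree $0$ on these roots. The cubic is Eisenstein and its discriminant has valuation $3$, so its Galois group over $F^\un$ is $\mathfrak S_3$.

We claim that the $m$ splitting fields over $F^\un$ are distinct. If $y_i$ and $y_i+\delta_i$ are distinct roots of the $i$-th cubic, then $\delta_i^2+3y_i\delta_i+3y_i^2+\pi=0$. Hence
\[
y_i^3/\pi\equiv-\theta_i\qquad\text{and}\qquad\delta_i^2/\pi\equiv-1.
\]
If the $i$-th and $j$-th splitting fields agree, we may take $y_i$ and $y_j$ to be uniformizers of the same cubic field. Then $y_j=c_0+c_1y_i+c_2y_i^2$ with integral coefficients in $F^\un$, where $\pi\mid c_0$ and $c_1$ is a unit. Applying another embedding of this field gives $\delta_j/\delta_i\equiv c_1\equiv y_j/y_i$. So $c_1^2\equiv1$ and $\theta_j\equiv\pm\theta_i$, which forces $i=j$.

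For $\ell\geq5$, the $\Lambda_i/\ell\Lambda_i$ are therefore irreducible and pairwise non-isomorphic under inertia. Since $G_F$ permutes them transitively, $\Lambda/\ell\Lambda$ is irreducible.
\end{proof}

\begin{proof}[Proof for odd $k$]
Here $p=2$. If $k=g$, let $D=\PP^1$. If $k=g-1$, let $D$ be the elliptic curve $y^2+\pi y=x^3+\pi x$. Its discriminant $-64\pi^3-27\pi^4$ has valuation $4$, and the roots of its $3$-division polynomial $3x^4+6\pi x^2+3\pi^2x-\pi^2$ have valuation $1/2$. The splitting field of this polynomial contains a cube root of the discriminant \cite[\S5.3]{Serre}. So the image of inertia in $\PSL_2(\FF_3)\cong\mathfrak A_4$ has order divisible by $6$, and is therefore all of $\mathfrak A_4$. In particular, $D$ has potentially good reduction.

Choose distinct points $P,Q\in D(F)$ and a map $\varphi\colon D\to\PP^1$ of degree $3$ with $\varphi^*(0)=2P+Q$. Near $P$ we have $\varphi=cu^2$ for an analytic parameter $u$ and some $c\in F^\times$. Let $L/F$ be unramified of degree $k$, and let $\theta\in\OO_L$ generate the residue field extension. Take a point $R\in D(L)$ near $Q$ such that
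\[
\varphi(R)\in c\,(1+\pi\theta)\,(L^\times)^2.
\]
Since $\varphi$ is \'etale at $Q$, such points form a non-empty open subset of $D(L)$. This subset is Zariski dense in the Weil restriction of $D_L$ to $F$, so we may assume that the conjugates $(R_1,\dots,R_k)$ form a general point of $D^k$.

For each $i$, glue together the two points other than $R_i$ in the fiber of $\varphi$ through $R_i$. This gives an irreducible nodal curve $D'/F$ of arithmetic genus $g$, with a finite flat map $\varphi\colon D'\to\PP^1$ of degree $3$. The $i$-th pair of points lies near $P$, so inertia acts on the $i$-th loop of the dual graph through the character of $\sqrt{1+\pi\theta_i}$, where $\theta_i$ is the corresponding conjugate of $\theta$. These characters are distinct, because a square in $F^\un$ that is $1$ modulo $\pi$ is also $1$ modulo $\pi^2$. The group $G_F$ permutes the loops transitively, so $\Lambda/\ell\Lambda$ is irreducible for odd $\ell$.

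It remains to embed $D'$ in $Y$. Write $\calE=\varphi_*\OO_{D'}/\OO_{\PP^1}\cong\OO(-a)\oplus\OO(-b)$, where $1\leq a\leq b$ and $a+b=g+2$. A Gorenstein triple cover embeds in the ruled surface attached to $\calE$, as a divisor of degree $3$ on the fibers \cite[\S3]{CE}. This surface is $Y$ if $b-a\leq1$.

The condition $b-a\leq1$ is open in $(R_1,\dots,R_k)$, and it holds for $D$ itself. So it suffices to check, over $\overline F$, that it is preserved by gluing two points of a general fiber. Gluing replaces $\calE$ by the kernel of the map that takes the difference of the values at the two points. If $a=b$, the kernel is $\OO(-a)\oplus\OO(-a-1)$. If $b=a+1$, then a non-zero rational section of $\OO(-a)\subseteq\calE$ is represented by a function that generates the cubic extension of function fields. This function separates the points of a general fiber. So the kernel does not contain $\OO(-a)$, and it is $\OO(-a-1)^2$.
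\end{proof}

\subsection{Proof of Proposition~\ref{P:wild}}
Take $f_*$, $\Lambda$ and $B$ from Lemma~\ref{L:wild}. If $B\neq0$ and $\ell\geq5$, then inertia acts on $B[\ell]$ through a non-abelian group of order dividing $24$, so $B[\ell]$ is irreducible. Set
\[
M_\ell=(\Lambda\otimes\ZZ_\ell)\oplus\Hom(\Lambda,\ZZ_\ell(1))\oplus T_\ell B.
\]
By the Brauer--Nesbitt theorem, it suffices to find $\Omega$ such that $T_\ell J_f$ and $M_\ell$ have the same character for all $f\in\Omega$ and $\ell\neq p$.

Fix a prime $n>4gq^{4g}$ and a line through $f_*$ that meets $U$. Over the henselization of this line at $f_*$, the Jacobian has semistable reduction. Its $n$-torsion has a filtration whose graded pieces are unramified, and are the base changes of $\Hom(\Lambda,\mu_n)$, $B[n]$ and $\Lambda/n\Lambda$ from $F$. The filtration and these identifications are defined on a punctured \'etale neighborhood whose center is $F$-rational. By the implicit function theorem, this neighborhood has $F$-points lying over $U$. So there is an $f\in U(F)$ for which $J_f[n]$ and $M_n/nM_n$ have the same composition factors. By Krasner's lemma, this remains true on an open neighborhood $\Omega$ of $f$.

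Take $f\in\Omega$. Let $\phi\in G_F$ be an arithmetic Frobenius element and let $\iota$ lie in the inertia group. For $j\geq0$, the traces of $\iota\phi^j$ on $T_\ell J_f$ and on $M_\ell$ are integers that do not depend on $\ell\neq p$ and have absolute value at most $2gq^j$ \cite[IX~4.3]{SGA7}. They are congruent modulo $n$, so they are equal for $j<4g$. As a function of $j$, their difference satisfies a linear recurrence of order $4g$, so it vanishes for all $j\geq0$. The elements $\iota\phi^j$ are dense in $G_F$, and hence the characters agree.\qed

\section{Primitivity}\label{S:primitive}

We can now make a single fiber maximal.

\begin{prop}\label{P:open}
There are a finite set $S$ of finite places of $K$ and non-empty open sets $\Omega_v\subseteq U(K_v)$, for $v\in S$, such that $J_f$ is maximal whenever $f\in U(K)$ lies in every $\Omega_v$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{P:wild} with $k=g$ at a place $v_1$, and with $k=g-1$ at a place $v_2$. One of these places divides $2$ and the other divides $3$.

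We choose two further places. Take an irreducible curve $C_f$ with one node, defined over a finite extension of $K$. Reduce it at a large place $v_3$ that splits completely in this extension. The lifts of the reduction that define regular models form a non-empty open set $\Omega_{v_3}$, on which the curves have a loop. Next take $f'\in\calV_{g-2}(K)$ defining a smooth curve, with $f'(0,y)$ an irreducible cubic. Let $v_4$ be a large place modulo which this cubic stays irreducible, and let $\pi$ be a uniformizer at $v_4$. Define $\Omega_{v_4}$ by the condition $f\equiv xf'+\pi\pmod{\pi^2}$. On this set the curves have a rotating theta graph.

Let $\Lambda$ and $B$ be the data at $v_2$, and let $D=G_{K_{v_2}}$. Fix a positive power $\phi\in D$ of a Frobenius element, with exponent divisible by $g!$, that acts trivially on $\Lambda$. Let $R(T)=T^2-aT+Q\in\ZZ[T]$ be its characteristic polynomial on $B$. The complex roots have absolute value $\sqrt Q>1$, so $R(1)\neq0$. We also have $R(Q)=QR(1)$. Call a prime $\ell$ \emph{large} if $\ell\nmid R(1)$ and none of $v_1,\dots,v_4$ divides $\ell$. This does not depend on $f$.

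Let $\ell$ be large, let $f\in U(K)$ satisfy the four local conditions, and set $V=J_f[\ell]$. By the condition at $v_1$, a proper non-zero submodule of $V$ has dimension $g$. By the condition at $v_2$, its dimension is $2$, $g-1$, $g+1$ or $2g-2$. Since $g\geq3$, the module $V$ is irreducible. The place $v_3$ gives a transvection.

Suppose that $V=W_1\oplus\dots\oplus W_r$ is an orthogonal sum with $r\geq2$ whose summands are permuted transitively by $G_K$. Then $r\leq g$ and $\dim W_i\leq g$. Let $D_0$ be the normal subgroup of $D$ that preserves each $W_i$; it contains $\phi$. The eigenvalues of $\phi$ on $V$ are $1$, $Q$ and the two roots of $R$ modulo $\ell$, and these roots differ from $1$ and $Q$. As $\phi$ has multiplier $Q$, the space $V_0=\ker R(\phi)$ is a non-degenerate plane. It is the orthogonal sum of the spaces $V_0\cap W_i$, so it lies in one summand, say $W_1$.

It follows that $W_1$ is the only summand that shares a $D_0$-composition factor with $B[\ell]$. This property is invariant under $D$, so $W_1$ is a $D$-submodule, and $B[\ell]$ is one of its composition factors. A further composition factor would give $\dim W_1\geq2+(g-1)>g$. So the $W_i$ are planes, which contradicts Lemma~\ref{L:nodal}(ii) at $v_4$. By Proposition~\ref{P:Hall}, the image modulo $\ell$ contains $\Sp_{2g}(\FF_\ell)$.

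For each of the finitely many remaining primes $\ell$, we use the argument of Ekedahl \cite{Eke}. By \S\ref{SS:trigonal}, the $\ell$-torsion defines a geometrically connected Galois cover of $U$ over $K(\mu_\ell)$ with group $\Sp_{2g}(\FF_\ell)$. By the Lang--Weil estimates, at each sufficiently large place of $K(\mu_\ell)$, every conjugacy class is the Frobenius class of a point of $U$ over the residue field. For each class, choose a new large place $v$ of $K$ that splits completely in $K(\mu_\ell)$, a place above it, and such a point. Let $\Omega_v$ be the set of lifts of this point. Then $\rho_{J_f,\ell}(G_{K(\mu_\ell)})$ meets every conjugacy class of $\Sp_{2g}(\FF_\ell)$, so it is the whole group. Proposition~\ref{P:criterion} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:general}}\label{S:proof2}

\subsection{A tacnode}
By Bertini's theorem, there is an $f'\in\calV_{g-2}(K)$ that defines a smooth curve and satisfies $f'(0,y)=y^2(y-1)$. Set $f_0=xf'$. The singular points of $C_{f_0}$ are a tacnode at $(0,0)$ and a node at $(0,1)$. Fix an embedding of $K$ in $\mathbb C$.

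\begin{lemma}\label{L:tacnode}
Suppose that $f_1\in U(K)$ vanishes at neither of these points. Let $\gamma\in\Sp_{2g}(\ZZ)$ be the monodromy of the pencil $f_0+sf_1$ around $s=0$. The eigenvalues of $\gamma$ are fourth roots of unity and include $\pm\sqrt{-1}$. The order of $\gamma$ modulo $2$ is $2^j$ for some $j\geq2$.
\end{lemma}
\begin{proof}
The monodromy is supported on the Milnor fibers of the two singular points, and the node contributes only the eigenvalue $1$. The Milnor fiber of the tacnode is $u^2+w^4=1$, a torus with two holes. Its first homology group is $\ZZ[T]/(1+T+T^2+T^3)$, and the monodromy acts as $-T$. This group injects into the homology of a nearby fiber, also modulo $2$, because the complement of this Milnor fiber is connected through the smoothed node. The statement on eigenvalues follows. So $\gamma$ is unipotent modulo $2$, and its order is at least $4$ since $T$ has order $4$ in $\FF_2[T]/(1+T)^3$.
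\end{proof}

\subsection{The family}
Let $\Delta$ be an equation for the hypersurface $\calV\setminus U$. Let $Z\subseteq\calV$ be the closed cone consisting of $0$ and those $f$ for which $C_f$ is not nodal. It contains $f_0$, and it has codimension at least $2$ by \S\ref{SS:trigonal}. Take $S$ and $\Omega_v$ as in Proposition~\ref{P:open}, and set $n=2g+8$. We make the following choices in order.

\begin{itemize}
\item Choose a basis $e_1,\dots,e_n$ of $\calV(K)$ with $e_i\notin Z$, and set $e_0=f_0$. For $0\leq i\leq n$, choose a non-zero homogeneous polynomial $h_i$ on $\calV$ that vanishes on $Z$ and is invariant under translation by multiples of $e_i$. This is possible since $Z$ has codimension at least $2$.

\item By weak approximation, choose $f_1\in U(K)$ that lies in every $\Omega_v$, satisfies the hypothesis of Lemma~\ref{L:tacnode}, and has $h_i(f_1)\neq0$ for all $i$.

\item Let $\Gamma_v$ be the $\OO_v$-span of $e_0,\dots,e_n$. Choose an integer $M\geq1$ with $f_1+M\Gamma_v\subseteq\Omega_v$ for all $v\in S$. Write $\Delta(Mf_0+sf_1)=s^\mu\delta(s)$ with $\delta(0)\neq0$.

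\item Choose a positive multiple $N$ of $M$ that is divisible by all primes that are at most $2g+1$, ramify in $K$, or lie below $S$. We take $N$ so divisible that the above data are defined over $R=\OO_K[1/N]$ and that $h_0(f_1)$ and $\delta(0)$ are units of $R$. We also require that, over every residue field of $R$, the non-smooth locus is $\Delta=0$, each $h_i$ vanishes on the non-nodal locus (still denoted $Z$), and $e_1,\dots,e_n\notin Z$.

\item Choose an integer $a\geq2$ such that, for each $v\in S$, we have $a>v(N)$ and $a$ is divisible by the order of the multiplicative group of the residue field. Set $\kappa(w)=w^{2a}-w^a+1$. For $v\in S$ and $w\in K_v$, we then have $|\kappa(w)|_v=\max(1,|w|_v)^{2a}$.
\end{itemize}

Define elements $F_0,\dots,F_n$ of $\calV(R[s,u_1,\dots,u_n])$ by
\[
F_0=Mf_0+sf_1,\qquad F_i=\kappa(w_i)F_{i-1}+Mw_ie_i,\quad\text{where } w_i=u_i\,h_i(F_{i-1})^{\mu+1}.
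\]
Set $F=F_n$. Since $h_i(f_0)=0$, induction gives $F_i\equiv F_0\pmod{s^{\mu+1}}$. Therefore
\begin{equation}\label{E:disc}
\Delta(F)\equiv\delta(0)s^\mu\pmod{s^{\mu+1}}.
\end{equation}

\begin{lemma}\label{L:close}
Let $v\in S$ and $(s,u)\in K_v^{n+1}$ with $|s|_v\geq1$. Then $F(s,u)$ is a non-zero scalar multiple of an element of $\Omega_v$.
\end{lemma}
\begin{proof}
We have $F_i\in\lambda_i(f_1+M\Gamma_v)$, where $\lambda_0=s$ and $\lambda_i=\kappa(w_i)\lambda_{i-1}$. This follows by induction, since $|\lambda_i|_v\geq\max(1,|w_i|_v)$.
\end{proof}

\begin{lemma}\label{L:marker}
Let $(s,u)\in\ZZ^{n+1}$ with $F(s,u)\in U(K)$, and let $J$ be the corresponding Jacobian. Let $v$ be a place above a prime $p\nmid N$, and set $k=v_p(s)$.
\begin{enumerate}
\item If $k=0$, then $J$ is semistable at $v$.
\item If $k>0$ and $\ell\neq p$, then the image of $I_v$ in the automorphism group of $T_\ell J$ is conjugate to the closed subgroup generated by $\gamma^k$.
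\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we work over the residue field at $v$ and show by induction that $F_i\notin Z$. We have $h_0(F_0)=h_0(sf_1)\neq0$, so $F_0\notin Z$. If $h_i(F_{i-1})=0$, then $F_i=F_{i-1}$. If $h_i(F_{i-1})\neq0$ and $\kappa(w_i)\neq0$, then $h_i(F_i)=h_i(\kappa(w_i)F_{i-1})\neq0$. If $\kappa(w_i)=0$, then $w_i\neq0$ and $F_i$ is a non-zero multiple of $e_i$. In each case $F_i\notin Z$. So the curve has nodal reduction.

For (ii), let $\OO$ be the strict henselization of the polynomial ring $R[s,u]$ at the closed point to which our point reduces at $v$. It is a regular local ring, and $s=0$ is a regular divisor whose generic point has characteristic $0$. By \eqref{E:disc}, the Jacobian of $F$ is an abelian scheme over $\OO[1/s]$. By Abhyankar's lemma \cite[XIII~\S5]{SGA1}, every connected finite \'etale cover of $\Spec\OO[1/s]$ is obtained by adjoining a root of $s$ of order prime to $p$. The fundamental group is thus procyclic and equal to the inertia group of the divisor $s=0$.

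The action of this inertia group on the Tate module can be computed over $\mathbb C$. By \eqref{E:disc}, the family is smooth on a punctured neighborhood of the whole hyperplane $s=0$, so we may use the transversal line $u=0$. There $F=Mf_0+sf_1$, and the image is generated by $\gamma$. Finally, $v(s)=k$ since $v$ is unramified, so $I_v$ maps onto the subgroup of $k$-th powers of the fundamental group.
\end{proof}

\subsection{End of the proof}
The map $t\mapsto2t^2+t$ embeds $\ZZ$ in $\ZZ_{\geq0}$, and $(b,c)\mapsto(b+c)^2+b$ is injective on $\ZZ_{\geq0}^2$. Composing such maps gives a polynomial $\Pi\in\ZZ[t_0,\dots,t_n]$ that maps $\ZZ^{n+1}$ injectively into $\ZZ_{\geq0}$. For $t=(t_0,\dots,t_n)$, set
\[
\tau=N\,(1+\Pi(t))^a,\qquad s=\tau^4-1,
\]
and let $C_t\subseteq Y$ be defined by $F(s,t_1,\dots,t_n)$. Note that $n+1=d$.

\smallskip
\emph{Part (i).} Take $t\in K^d$ and $v\in S$. Since $0<v(N)<a$, we have $|\tau|_v\neq1$ and hence $|s|_v\geq1$. By Lemma~\ref{L:close} and Proposition~\ref{P:open}, the curve $C_t$ is smooth and $J_t$ is maximal. (The scalar $\lambda_n$ in the lemma lies in $K^\times$ and does not depend on $v$.)

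\smallskip
\emph{Part (ii).} Take distinct $t,t'\in\ZZ^d$. Then $\tau$ and $\tau'$ are distinct positive even integers, and $s$ and $s'$ are prime to $N$. By Lemma~\ref{L:Cohn}, after possibly swapping $t$ and $t'$, there is a prime $p\nmid N$ with $v_p(s)$ odd and $v_p(s')$ even, possibly zero. Let $v$ be a place above $p$. We apply Lemmas~\ref{L:tacnode} and~\ref{L:marker}.

The group $I_v$ acts on $J_t[2]$ through a group of order $2^j\geq4$. It acts on $J_{t'}[2]$ through a group of order at most $2^{j-1}$; in the semistable case the order is at most $2$. So $J_t[2]\not\cong J_{t'}[2]$.

The roots of $P_{J_t,v}$ are fourth roots of unity and include $\sqrt{-1}$, whereas the roots of $P_{J_{t'},v}$ lie in $\{\pm1\}$. Since $p>2g+1\geq7$ and $v$ is unramified, Proposition~\ref{P:compare} applies with $e=4$ for every odd prime $\ell$, including $\ell=p$. It shows that $J_t[\ell]\not\cong J_{t'}[\ell]\otimes\varepsilon$ whenever $\varepsilon^2=1$. Proposition~\ref{P:criterion} now gives joint maximality.

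\smallskip
\emph{Part (iii).} The polynomial $\Pi$ involves $t_0$, so the map $t\mapsto(s,t_1,\dots,t_n)$ is dominant. Since $\kappa(0)=1$ and $\kappa'(0)=0$, at $u=0$ we have
\[
\partial F/\partial u_i=M\,h_i(F_0)^{\mu+1}e_i.
\]
These vectors form a basis of $\calV$ for general $s$, because $h_i(f_1)\neq0$. So the map $\mathbb A^d_K\to\calV$ is dominant, and the family contains the general trigonal curve of genus $g$.\qed

\end{document}
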